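\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title[Typical piecewise contractions]{A short proof that typical piecewise contractions \\ of the interval are asymptotically periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $n$ contractions $\phi_i:[0,1]\to(0,1)$, cut $[0,1)$ at points $x_1<\cdots<x_{n-1}$, and let $f$ act as $\phi_i$ on the $i$th piece. Nogueira, Pires and Rosales showed that, for almost every choice of the cut points, $f$ has at most $n$ periodic orbits and every orbit converges to one of them. We give a short, self-contained proof that uses neither smoothness nor injectivity. The bound $n$ comes from looking at a closest pair of periodic points, and it holds for every piecewise contraction of $n$ intervals.
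\end{abstract}

\maketitle

\section{Introduction}

A {\it piecewise contraction $($PC$)$ of $n$ intervals} is a self-map $f$ of $[0,1)$ that is Lipschitz, with a constant smaller than $1$, on each of $n$ intervals $I_1,\ldots,I_n$ which partition $[0,1)$. Such maps occur as return maps of Cherry flows and of switched server systems (see \cite{NPR1} for references).

The long-term behavior of a point $x$ is recorded by its limit set
$\omega(x)=\bigcap_{j\ge 0}\overline{\{f^k(x)\mid k\ge j\}}$.
By a {\it periodic orbit} we mean the orbit of a point $p\in[0,1)$ with $f^k(p)=p$ for some $k\ge 1$. The map $f$ is {\it asymptotically periodic} when each $\omega(x)$ is one of finitely many periodic orbits.

Nogueira, Pires and Rosales \cite{NPR1} proved that this behavior is typical when the branches of $f$ are fixed and the partition varies. To state their result, fix $n\ge 2$, $0<\kappa<1$ and $\kappa$-Lipschitz maps $\phi_1,\ldots,\phi_n:[0,1]\to(0,1)$, called the {\it branches}. Put $x_0=0$, $x_n=1$ and
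$$
\Omega=\{(x_1,\ldots,x_{n-1})\mid x_0<x_1<\cdots<x_{n-1}<x_n\}.
$$
Given a point of $\Omega$, choose any of the $2^{n-1}$ partitions of $[0,1)$ into intervals $I_i$ with endpoints $x_{i-1}$ and $x_i$, and set
$$
f_{x_1,\ldots,x_{n-1}}=\phi_i\quad\textrm{on } I_i,\qquad 1\le i\le n.
$$
We write $\mathscr{C}$ for the collection of all these maps, and we call $x_1,\ldots,x_{n-1}$ the {\it cut points} of $f_{x_1,\ldots,x_{n-1}}$. As in \cite{NPR1}, a periodic orbit that contains no cut point is called {\it stable}.

\begin{theorem}[Nogueira, Pires and Rosales]\label{main}
For almost every $(x_1,\ldots,x_{n-1})\in\Omega$, each of the maps $f_{x_1,\ldots,x_{n-1}}$ has at least one and at most $n$ periodic orbits. They are all stable, and $\omega(x)$ is one of them for every $x\in[0,1)$.
\end{theorem}

This contains \cite[Theorem 1.1]{NPR1}, where the branches are $C^2$-diffeomorphisms onto pairwise disjoint intervals and $\sup\vert D\phi_i\vert<1$. That theorem strengthened a result of Br\'emont \cite{JB} on itineraries. Its proof uses an ergodic absolutely continuous measure for an expanding left inverse of $f$, builds an invariant quasi-partition from the preimages of the cut points, and then analyses the endpoints of that quasi-partition. The bound $n$ is quoted from \cite{NP}, where it is a main theorem.

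Two later proofs are close to ours. In \cite[Theorem 1.2]{NPR2}, the same authors obtained the Lipschitz version stated above. They treat in turn the cases $\sum_i\vert D\phi_i\vert\le\rho<1$, $\kappa<\frac12$ and $\kappa<1$, and then count the periodic orbits by means of the quasi-partition. For bi-Lipschitz branches, Gaiv\~ao and Pires \cite[Theorem 4.1]{GP} derived the theorem, without the bound $n$, from a general criterion that combines transversality with subexponential growth of the number of itineraries.

The proof given here needs no invariant measure, distortion estimate, quasi-partition or count of itineraries, and it quotes no result on piecewise contractions. It rests on two observations. The first is that, typically, each orbit segment of $f$ of a given length is also an orbit segment of one of $2^{n-1}$ maps with rational cut points (Claim B). The second is that a closest pair argument bounds the number of periodic orbits of an arbitrary PC (Lemma \ref{count}). We have not found these two arguments in the literature.

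The other ingredients are known. The plan of trapping the limit sets in a null set comes from \cite{NPR2}, as does the use of an iterate of $f$ and of countably many rational neighborhoods. Our exclusion of fixed points in Section 2 is a weak form of the ``no connection'' conditions of \cite{NPR1,NPR2}; in \cite{GN,GP} such conditions serve, as here, to limit branching for all nearby maps at once. Lemma \ref{closing} is a standard closing argument, and is a one-orbit version of a theorem of Catsigeras, Guiraud, Meyroneinc and Ugalde \cite[Theorem 3.1]{CGMU}.

Section 2 shows that the limit sets typically miss the cut points. Section 3 shows that they are then periodic orbits, counts them, and completes the proof. Section 4 contains comments and an example. Measure always means Lebesgue measure, and $\vert E\vert$ is the measure of $E$.

\section{Null limit sets}

We separate the limit sets from the cut points with a single null set, which depends only on the branches.

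\begin{theorem}\label{null}
There is a null set $N\subseteq[0,1]$ with the following property: if no cut point of $f\in\mathscr{C}$ lies in $N$, then $\omega(x)\subseteq N$ for every $x\in[0,1)$.
\end{theorem}

\begin{proof}
Fix an integer $m\ge1$ with $2^{n-1}\kappa^m<1$. A {\it rational family} is a set $\mathscr{H}\subseteq\mathscr{C}$ of at most $2^{n-1}$ maps, all with rational cut points. For such a family, let
$$
E_0=[0,1),\qquad E_{k+1}=\bigcup_{h\in\mathscr{H}}h^m(E_k),\qquad N_{\mathscr{H}}=\bigcap_{k\ge0}\overline{E_k}.
$$

\noindent Claim A. $N_{\mathscr{H}}$ is a null set.

\smallskip
Let $h\in\mathscr{C}$ and let $E\subseteq[0,1)$ be a finite union of intervals, possibly degenerate. Splitting $E$ along the partition of $h$, we see that $h(E)$ is again such a union and that $\vert h(E)\vert\le\kappa\vert E\vert$. Hence each $E_k$ is a finite union of intervals, and $\vert\overline{E_k}\vert=\vert E_k\vert\le(2^{n-1}\kappa^m)^k\to0$. Claim A follows.

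\medskip
Let $N$ consist of all the sets $N_{\mathscr{H}}$ and of the fixed points of all the compositions $\phi_{i_k}\circ\cdots\circ\phi_{i_1}$, $k\ge1$. There are countably many rational families and countably many compositions, and each composition is a contraction, so it has only one fixed point. Thus $N$ is null. Now let $f=f_{x_1,\ldots,x_{n-1}}$ with $x_1,\ldots,x_{n-1}\notin N$.

\medskip
\noindent Claim B. There is a rational family $\mathscr{H}$ such that $f^m(y)\in\{h^m(y)\mid h\in\mathscr{H}\}$ for every $y\in[0,1)$.

\smallskip
The compositions of $1,2,\ldots,m$ branches are finitely many continuous maps, and none of them fixes $x_i$. So we can choose rationals $a_i<x_i<b_i$ so close to $x_i$ that none of these maps sends a point of $U_i=[a_i,b_i)$ into $U_i$, and that $0<a_1<b_1<\cdots<a_{n-1}<b_{n-1}<1$. Then an orbit segment $y,f(y),\ldots,f^{m-1}(y)$ visits each $U_i$ at most once.

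Let $\mathscr{H}$ consist of the maps in $\mathscr{C}$ given by the partitions
$$
[0,c_1),\ [c_1,c_2),\ \ldots,\ [c_{n-1},1),\qquad c_i\in\{a_i,b_i\}.
$$
Every $h\in\mathscr{H}$ equals $f$ outside $\bigcup_iU_i$. On $U_i$, it equals $\phi_i$ if $c_i=b_i$, and $\phi_{i+1}$ if $c_i=a_i$. If the segment visits $U_i$, it does so at a single point $z$, and $f(z)$ is $\phi_i(z)$ or $\phi_{i+1}(z)$; choose $c_i$ accordingly. Choose the remaining $c_i$ arbitrarily. The resulting $h$ equals $f$ along the whole segment, so $h^m(y)=f^m(y)$. Claim B follows.

\medskip
For this family $f^m(E_k)\subseteq E_{k+1}$, so $f^{km}([0,1))\subseteq E_k$ by induction. Therefore $f^j(x)\in E_k$ for every $x$ and every $j\ge km$. This gives $\omega(x)\subseteq\bigcap_k\overline{E_k}=N_{\mathscr{H}}\subseteq N$.
\end{proof}

\section{Attracting periodic orbits}

It remains to identify the limit sets and to count them.

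\begin{lemma}\label{closing}
Let $f=f_{x_1,\ldots,x_{n-1}}\in\mathscr{C}$ and $x\in[0,1)$. If $\omega(x)$ contains no cut point, then it is a periodic orbit.
\end{lemma}

\begin{proof}
The values of $f$ lie in the compact set $\bigcup_i\phi_i([0,1])\subseteq(0,1)$, so $\omega(x)$ also misses $x_0$ and $x_n$. After replacing $x$ by an iterate, we may thus choose $\delta>0$ such that every $y_k=f^k(x)$ is at distance greater than $\delta$ from $\{x_0,\ldots,x_n\}$. Each $B_k=[y_k-\delta,y_k+\delta]$ then lies in one interval of the partition. Hence $f$ is $\kappa$-Lipschitz on $B_k$ and maps it into $B_{k+1}$, so $f^j$ is $\kappa^j$-Lipschitz on $B_k$ for every $j$.

Since the sequence $(y_k)$ is bounded, there are $k<\ell$ with $\vert y_\ell-y_k\vert\le(1-\kappa)\delta$. For $z\in B_k$,
$$
\vert f^{\ell-k}(z)-y_k\vert\le\vert f^{\ell-k}(z)-y_\ell\vert+\vert y_\ell-y_k\vert\le\kappa\delta+(1-\kappa)\delta=\delta.
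$$
So $f^{\ell-k}$ is a contraction of $B_k$ into itself, and it has a fixed point $p\in B_k$. As $\vert f^j(p)-y_{k+j}\vert\le\kappa^j\delta\to0$, the set $\omega(x)$ is the periodic orbit of $p$.
\end{proof}

\begin{lemma}\label{count}
Every PC $f$ of $n$ intervals, injective or not, has at most $n$ periodic orbits.
\end{lemma}

\begin{proof}
Suppose that $f$ has $n+1$ distinct periodic orbits. They are pairwise disjoint; list all their points as $p_1<\cdots<p_s$. Form a graph whose vertices are these orbits, joining the orbit of $p_j$ to that of $p_{j+1}$ whenever $p_j$ and $p_{j+1}$ lie in different intervals of the partition. This graph has $n+1$ vertices and at most $n-1$ edges, so it is disconnected. Color red the points of the orbits in one component, and color blue the other listed points. The map $f$ preserves colors.

Choose a red point $p$ and a blue point $q$ with $\vert p-q\vert$ minimal. They are consecutive in the list, since a listed point between them would give a closer pair, whatever its color. No edge joins their orbits, so $p$ and $q$ lie in the same interval of the partition. But then $\vert f(p)-f(q)\vert<\vert p-q\vert$, with $f(p)$ red and $f(q)$ blue. This contradicts minimality.
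\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Almost every point of $\Omega$ has all its coordinates outside the null set $N$ of Theorem \ref{null}. Let $f$ be any of the maps associated with such a point. For every $x\in[0,1)$, the set $\omega(x)$ lies in $N$ and so contains no cut point. By Lemma \ref{closing}, it is a stable periodic orbit. In particular $f$ has a periodic orbit. Every periodic orbit is the limit set of its own points, so all of them are stable. By Lemma \ref{count}, there are at most $n$.
\end{proof}

\section{Final Remarks}

The bound of Lemma \ref{count} was known for injective PCs \cite{NP}, for typical PCs \cite{NPR2} and for right-continuous PCs with increasing branches \cite{GN}; see also \cite{CCG}, which treats Cantor attractors as well. The count in \cite[Section 5]{NPR2} also looks at the two sides of each cut point, but it works with the intervals of a quasi-partition, which must first be shown to exist. Working with the periodic points themselves removes that step. It only requires that $\vert f(p)-f(q)\vert<\vert p-q\vert$ for distinct $p,q$ in the same $I_i$.

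As is well known, the bound $n$ cannot be lowered and ``almost every'' cannot be replaced by ``every''. Both facts can be seen in one family, which satisfies the hypotheses of \cite{NPR1}.

\begin{example}
For $1\le i\le n$, let $z_i=\dfrac{2i-1}{2n}$ and $\phi_i(x)=z_i+\dfrac{x-z_i}{2n}$.
\end{example}

\noindent
On the open subset of $\Omega$ where $z_i<x_i<z_{i+1}$ for all $i$, the map $f_{x_1,\ldots,x_{n-1}}$ has the $n$ fixed points $z_1,\ldots,z_n$. Now take $n=2$, $x_1=z_2=\frac34$ and $I_1=[0,\frac34]$. Every $x>\frac34$ has $\omega(x)=\{\frac34\}$, which is not a periodic orbit because $f(\frac34)=\frac38$. This is the phenomenon of \cite[Example 4.1]{NPR1}: a cut point is fixed by a branch. Our choice of $N$ rules it out.

\end{document}
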